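\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\f}{\mathfrak f}
\newcommand{\vep}{\varepsilon}
\newcommand{\ic}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\re}{\Re e\,}
\newcommand{\im}{\Im m\,}
\newcommand{\pk}{\mathscr H}
\newcommand{\cush}{\mathfrak S_{\ell+1/2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fourier coefficients at squarefree integers]
{On cancellation in Fourier coefficients of half-integral weight
cusp forms at squarefree integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Lau, L\"u, Royer and Wu continued to $\re s>\frac12$ the Dirichlet
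series formed with the squarefree-indexed coefficients of a Hecke eigenform
of half-integral weight, and bounded its growth. We give a short proof of
their theorem by sifting out one prime square at a time from Wilton's
exponential sum. The proof also shows that the series converges in this
half-plane.
\end{abstract}

\maketitle

\section{Introduction}

For a Hecke eigenform of integral weight, the passage from all Fourier
coefficients to those of squarefree index is a manipulation of Euler
products. In half-integral weight there is no such product. The Hecke
operators link the normalized coefficients $\lambda_\f(tn^2)$ of an
eigenform $\f$ for each fixed squarefree $t$, but they do not link different
values of $t$. It is therefore not evident how far the series
$L_\f^\flat(s)=\sum^\flat_{t\ge1}\lambda_\f(t)t^{-s}$, taken over squarefree
$t$, can be continued to the left of $\re s=1$.

Hulse, Kiral, Kuan and Lim \cite{HKKL} met this question in their study of
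sign changes, and reached $\re s>\frac34$ for forms on $\Gamma_0(4)$. Their
result was recently carried over to general level by Wei and Guo \cite{WG}.
The half-plane $\re s>\frac12$ was attained, for $\Gamma_0(4)$, by Jiang,
Lau, L\"u, Royer and Wu \cite{JLLRW}, whose proof is the only one known to
us. All three papers detect the condition $r^2\mid n$ with additive
characters and apply the functional equations of the twisted $L$-functions.
To get as far as $\frac12$, the argument of \cite{JLLRW} also needs the Hecke
theory of the expansions of $\f$ at all three cusps, Deligne's bound, an
evaluation of sums of Kloosterman--Sali\'e type and an approximate
functional equation.

Our purpose is to prove the theorem of \cite{JLLRW} without any of these
tools. We rely on two classical ingredients:
\begin{itemize}
\item[(a)] Wilton's estimate \cite{Wilton},
$\sum_{n\le x}\lambda_\f(n)\ee^{2\pi\ic n\alpha}\ll x^{1/2}\log 2x$, which is
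uniform in $\alpha$ and whose short proof we include;
\item[(b)] Shimura's formula for $\mathsf T(p^2)$, and his theorem that the
eigenvalues are coefficients of a cusp form of integral weight \cite{Shimura}.
\end{itemize}
The observation behind the proof is that the Legendre symbol
$\big(\frac np\big)$ enters the formula for $\mathsf T(p^2)$ with the weight
$p^{-1/2}$, while inserting this symbol into an estimate that is uniform in
$\alpha$ costs at most $p^{1/2}$. As a result, the multiples of $p^2$ can be
deleted from the sum in (a) at a cost whose product over all primes
converges.

The individual devices are familiar. The factor $p^{1/2}$ comes from a Gauss
sum, as in the P\'olya--Vinogradov inequality. Saha \cite{Saha} used the
Hecke relation to sift out squares in the mean square of the coefficients,
where no cancellation has to be preserved. Our bound on vertical lines comes
from the usual approximation of $n^{-\ic\tau}$ by additive characters on
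short intervals.

\section{Main results}

For an integer $\ell\ge2$, let $\cush$ be the space of holomorphic cusp forms
of weight $\ell+1/2$ on $\Gamma_0(4)$. We put $\ee(z)=\ee^{2\pi\ic z}$ and
normalize the coefficients of $\f\in\cush$ by
\[
\f(z)=\sum_{n\ge1}\lambda_\f(n)n^{\ell/2-1/4}\ee(nz)
\]
for $z$ in the upper half-plane $\pk$. Throughout, $s=\sigma+\ic\tau$, the
letter $p$ denotes a prime, and $\flat$ restricts a sum to squarefree
integers. For $\sigma>1$ let
\begin{equation}\label{defL}
L_\f^\flat(s):=\sideset{}{^\flat}\sum_{t\ge1}\lambda_\f(t)t^{-s}.
\end{equation}
A \emph{complete Hecke eigenform} is an eigenform of $\mathsf T(p^2)$ for
every $p$.

\begin{theorem}\label{main}
Let $\ell\ge2$ and let $\f\in\cush$ be a complete Hecke eigenform. The series
\eqref{defL} converges locally uniformly in $\re s>\frac12$, and so continues
$L_\f^\flat(s)$ holomorphically to this half-plane. For every $\vep>0$,
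\begin{equation}\label{bound}
L_\f^\flat(s)\ll_{\f,\vep}(|\tau|+1)^{1-\sigma+\vep}
\qquad(\tfrac12+\vep\le\sigma\le1+\vep,\ \tau\in\R).
\end{equation}
\end{theorem}

This contains \cite[Theorem 1]{JLLRW}, which asserts the continuation and the
bound \eqref{bound} with exponent $1-\sigma+2\vep$. We derive it from a
squarefree analogue of Wilton's estimate.

\begin{theorem}\label{twist}
Let $\f$ be as in Theorem~\ref{main} and let $\theta>\frac12$. Uniformly for
$x\ge1$ and $\alpha\in\R$, we have
\[
\sideset{}{^\flat}\sum_{t\le x}\lambda_\f(t)\ee(t\alpha)\ll_{\f,\theta}x^\theta.
\]
\end{theorem}

\begin{remark}
A bound of this strength was noted in \cite[Remark 1]{JLLRW} for $\alpha=0$
and with the smoothing factor $1-t/x$. Theorem~\ref{twist}, and with it the
convergence in Theorem~\ref{main}, appears to be new. Both theorems extend to
arbitrary cusp forms of weight $\ell+1/2$ and any level; see
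Remark~\ref{general}.
\end{remark}

\section{Background on cusp forms}

\subsection{The estimates of Hecke and Wilton}
If $g$ is a cusp form of integral or half-integral weight $k$ on some
$\Gamma_0(N)$, then $(\im z)^{k/2}|g(z)|$ is invariant under the group and
tends to $0$ at the cusps. Hence
\begin{equation}\label{sup}
g(z)\ll_g(\im z)^{-k/2}\qquad(z\in\pk).
\end{equation}
We need two standard consequences of \eqref{sup}, which are proved in
Section~\ref{Slemma}.

\begin{lemma}\label{classical}
Let $g(z)=\sum_{n\ge1}\lambda_g(n)n^{(k-1)/2}\ee(nz)$ be such a cusp form.
Then
\begin{itemize}
\item[(i)] $\sum_{n\ge1}|\lambda_g(n)|n^{-\sigma}<\infty$ for every
$\sigma>1$;
\item[(ii)] $\sum_{n\le x}\lambda_g(n)\ee(n\alpha)\ll_g x^{1/2}\log2x$,
uniformly for $x\ge1$ and $\alpha\in\R$.
\end{itemize}
\end{lemma}

\subsection{Hecke operators and Shimura's lift}
Let $\f\in\cush$ be a complete Hecke eigenform, with
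$\mathsf T(p^2)\f=\omega_p\,p^{\ell-1/2}\f$. We agree that every sequence
vanishes at non-integral arguments. In our normalization, the formula for the
coefficients of $\mathsf T(p^2)\f$ in \cite[Theorem 1.7]{Shimura} says that,
for all $n\ge1$,
\begin{equation}\label{hecke}
\lambda_\f(p^2n)=
\begin{cases}
\displaystyle\omega_p\lambda_\f(n)
-\frac1{\sqrt p}\Big(\frac{(-1)^\ell n}{p}\Big)\lambda_\f(n)
-\lambda_\f(n/p^2)&\text{if }p>2,\\[3mm]
\omega_2\lambda_\f(n)&\text{if }p=2.
\end{cases}
\end{equation}
Since $\ell\ge2$, Shimura's correspondence
\cite[Theorem 1.9 and Main Theorem]{Shimura} provides a cusp form $F$ of
weight $2\ell$ on some $\Gamma_0(N)$ such that $\lambda_F(p)=\omega_p$ for
all $p$. We use $F$ only to infer, from Lemma~\ref{classical}\,(i), that
\begin{equation}\label{omega}
\sum_p|\omega_p|\,p^{-\sigma}<\infty\qquad(\sigma>1).
\end{equation}

\section{A norm on sequences}

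Fix $\theta>\frac12$. For a complex sequence $b=\{b(n)\}_{n\ge1}$, define
\[
\|b\|:=\sup_{x>0,\ \alpha\in\R}\,x^{-\theta}
\Big|\sum_{n\le x}b(n)\ee(n\alpha)\Big|.
\]
This quantity obeys the triangle inequality, and it does not change when
$b(n)$ is multiplied by $\ee(n\beta)$ with $\beta\in\R$. By
Lemma~\ref{classical}\,(ii), $\|\lambda_\f\|$ is finite.

\begin{lemma}\label{norm}
For any integer $d\ge1$ and any odd prime $p$,
\[
\|b(\cdot/d)\|\le d^{-\theta}\|b\|
\qquad\text{and}\qquad
\Big\|\Big(\frac{\cdot}{p}\Big)b\Big\|\le\sqrt p\,\|b\|.
\]
\end{lemma}

\begin{proof}
The first inequality follows from
\[
\sum_{n\le x}b(n/d)\ee(n\alpha)=\sum_{m\le x/d}b(m)\ee(md\alpha).
\]
For the second, apply the triangle inequality to the expansion
\[
\Big(\frac np\Big)=\frac1{G_p}\sum_{h=1}^{p-1}\Big(\frac hp\Big)
\ee\Big(\frac{hn}p\Big),
\]
which holds for all $n$, the Gauss sum $G_p$ having modulus $\sqrt p$.
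\end{proof}

\section{Proof of Theorem \ref{twist}}\label{Ssieve}

For each prime $p$, put $b_p(n)=0$ if $n$ is divisible by the square of a
prime less than $p$, and $b_p(n)=\lambda_\f(n)$ otherwise. This divisibility
condition is unaffected when $n$ is multiplied or divided by $p^2$. Hence the
relation \eqref{hecke} at the prime $p$ remains true with $b_p$ in place of
$\lambda_\f$. Applying Lemma~\ref{norm} to its right-hand side, we find that
the sequence $c_p(n):=b_p(p^2n)$ satisfies
\[
\|c_p\|\le(|\omega_p|+2)\,\|b_p\|.
\]
If $p'$ is the prime following $p$, then $b_{p'}(n)=b_p(n)-c_p(n/p^2)$. So
Lemma~\ref{norm}, with $d=p^2$, gives
\begin{equation}\label{step}
\|b_{p'}\|\le\Big(1+\frac{|\omega_p|+2}{p^{2\theta}}\Big)\|b_p\|.
\end{equation}
As $b_2=\lambda_\f$, every $\|b_p\|$ is therefore at most
\[
C:=\|\lambda_\f\|\prod_{q\ \mathrm{prime}}
\Big(1+\frac{|\omega_q|+2}{q^{2\theta}}\Big),
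\]
and $C$ is finite by \eqref{omega}, because $2\theta>1$. Given $x\ge1$, choose
any $p>\sqrt x$. Then, for all $\alpha\in\R$,
\[
\Big|\sideset{}{^\flat}\sum_{t\le x}\lambda_\f(t)\ee(t\alpha)\Big|
=\Big|\sum_{n\le x}b_p(n)\ee(n\alpha)\Big|\le Cx^\theta.
\]
This proves Theorem~\ref{twist}.\qed

\section{Proof of Theorem \ref{main}}\label{Smain}

By Theorem~\ref{twist} with $\alpha=0$ and partial summation, the series
\eqref{defL} converges locally uniformly in $\sigma>\theta$ for every
$\theta>\frac12$. This is the first assertion.

To prove \eqref{bound}, let $\frac12+\vep\le\sigma\le1+\vep$ and set
\[
\theta=\tfrac12(1+\vep),\qquad T=|\tau|+1,\qquad\delta=T^{-1/2}.
\]
The implied constants below depend only on $\f$ and $\vep$. By
Lemma~\ref{classical}\,(i),
\begin{equation}\label{head}
\sideset{}{^\flat}\sum_{t\le T}\frac{|\lambda_\f(t)|}{t^{\sigma}}
\le T^{1-\sigma+\vep}\sum_{n\ge1}\frac{|\lambda_\f(n)|}{n^{1+\vep}}
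\ll T^{1-\sigma+\vep}.
\end{equation}

We cut the range $t>T$ into the intervals $I=(x,(1+\delta)x]$ with
$x=(1+\delta)^jT$, $j=0,1,2,\dots$. For $u\in I$, write
\[
u^{-s}=\ee(u\alpha)\,w(u),\qquad\text{where}\quad
\alpha=-\frac{\tau}{2\pi x},\quad w(u)=u^{-s}\ee^{\ic\tau u/x}.
\]
Then $|w(u)|\le x^{-\sigma}$ and, since $|\tau|\delta^2\le1$,
\[
\int_I|w'(u)|\dd u
=\int_Iu^{-\sigma}\Big|-\frac\sigma u+\ic\tau\,\frac{u-x}{ux}\Big|\dd u
\le(\sigma\delta+|\tau|\delta^2)\,x^{-\sigma}\ll x^{-\sigma}.
\]
As $I\subset(x,2x]$, Theorem~\ref{twist} gives
$\sum^\flat_{x<t\le u}\lambda_\f(t)\ee(t\alpha)\ll x^\theta$ for all
$u\in I$. By partial summation,
\[
\sideset{}{^\flat}\sum_{t\in I}\lambda_\f(t)t^{-s}\ll x^{\theta-\sigma}.
\]
We sum over $j$, noting that $\sigma-\theta\ge\vep/2$ and $0<\delta\le1$:
\[
\sideset{}{^\flat}\sum_{t>T}\lambda_\f(t)t^{-s}
\ll T^{\theta-\sigma}\sum_{j\ge0}(1+\delta)^{-j\vep/2}
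\ll\frac{T^{\theta-\sigma}}{\delta}=T^{1-\sigma+\vep/2}.
\]
Together with \eqref{head}, this yields \eqref{bound}.\qed

\begin{remark}\label{general}
Theorems~\ref{main} and~\ref{twist} hold for every cusp form $\f$ of weight
$\ell+1/2\ge5/2$ on $\Gamma_0(N)$, $4\mid N$, with any character. Indeed, the
operators $\mathsf T(p^2)$ commute, and those with $p\nmid N$ are normal for
the Petersson product. By linearity we may thus assume that $\f$ lies in a
joint eigenspace of the latter. This eigenspace is stable under the remaining
operators, so it contains a complete eigenform, and \eqref{omega} holds for
the sum over $p\nmid N$. For these $p$, the character only multiplies the
last two terms of \eqref{hecke} by constants of modulus one, and \eqref{step}
is unchanged. For the finitely many $p\mid N$ we use instead
$\|b_{p'}\|\le2\|b_p\|$, which holds because the indicator function of
$p^2\mid n$ is an average of additive characters. The rest of
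Sections~\ref{Ssieve} and~\ref{Smain} applies as it stands.
\end{remark}

\section{Proof of Lemma \ref{classical}}\label{Slemma}

The argument is classical; compare \cite[Chapter 5]{Iwaniec}. Put
$a(n)=\lambda_g(n)n^{(k-1)/2}$ and let $M\ge1$ be an integer.

(i) Parseval's identity and \eqref{sup} give
\[
\sum_{n\le M}|a(n)|^2\le\ee^{4\pi}\int_0^1|g(u+\ic/M)|^2\dd u\ll M^k.
\]
Hence $\sum_{M/2<n\le M}|\lambda_g(n)|\ll M$ by the Cauchy--Schwarz
inequality, and it suffices to let $M$ run over the powers of $2$.

(ii) Summing the integral formula for $a(n)\ee(n\alpha)$ over $n\le M$, we
get
\[
\sum_{n\le M}a(n)\ee(n\alpha)
=\int_{-1/2+\ic/M}^{1/2+\ic/M}g(z+\alpha)\,\frac{1-\ee(-Mz)}{\ee(z)-1}\dd z.
\]
On this horizontal segment, $|\ee(-Mz)|=\ee^{2\pi}$ and $|\ee(z)-1|\gg|z|$.
By \eqref{sup}, the integral is
\[
\ll M^{k/2}\int_{-1/2}^{1/2}\frac{\dd u}{|u+\ic/M|}\ll M^{k/2}\log2M,
\]
uniformly in $\alpha$. Partial summation removes the factor $n^{(k-1)/2}$ and
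gives (ii).\qed

\end{document}
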